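\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\Oh^{\star}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ca}{\mathsf{cap}}
\newcommand{\Dem}{\mathsf{dem}}
\newcommand{\Dis}{\mathsf{cost}}

\title{A Short Proof that Connected Flow is Fixed-Parameter Tractable
by Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Connected Flow by Vertex Cover}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Connected Flow} asks for a cheapest integer circulation that obeys
edge capacities, passes through certain vertices a prescribed number of times,
and has connected support. Mannens, Nederlof, Swennenhuis and
Szil\'agyi~[WG'21] solved it in $\Os(k^{\Oh(k)})$ time on directed graphs with
a vertex cover of size $k$. We give a short proof of this theorem, in which:
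\begin{enumerate}
\item one exchange argument replaces their dynamic program, by showing that it
suffices to try $k^{\Oh(k)}$ trees and complete each with a minimum cost flow,
\item the resulting algorithm needs only polynomial space.
\end{enumerate}
\end{abstract}

\section{Introduction}

In \textsc{Connected Flow} we look for a cheapest closed walk in a directed
graph. Each edge may be used at most as often as its capacity allows, and some
vertices must be visited an exact number of times. Counting how often each edge
is used turns the walk into a circulation with connected support. Without the
connectivity condition, the problem is an instance of \textsc{Min Cost Flow}.
With it, the problem is \textsf{NP}-hard even for two demand
vertices~\cite{MNSS}.

A well-studied special case is \textsc{Many Visits TSP (MVTSP)}, in which all
vertices have demands and there are no capacities. Cosmadakis and
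Papadimitriou~\cite{CP} solved it by choosing a small connected subgraph and
completing it with a flow. Berger et al.~\cite{BKMV} used trees for this purpose
and reached $\Os(5^n)$ time on $n$ vertices, which Kowalik et al.~\cite{KLNSW}
improved to $\Os(4^n)$.

Mannens et al.~\cite{MNSS} introduced \textsc{Connected Flow}. Their central
algorithmic result shows that the exponential dependence can be confined to the
size of a vertex cover. They first decompose the difference of two flows into
specially defined tours, to show that some optimal solution is close to a
cheapest, possibly disconnected, flow. They then find such a solution by dynamic
programming over partitions of the cover and vectors of in- and out-degrees. We
know of no other proof of this result. Bla\v{z}ej et al.~\cite{BFFRS} treat the
related \textsc{Directed Waypoint Routing} problem by $N$-fold integer
programming, with a dependence of $k^{\Oh(k^6)}$ on the vertex integrity $k$.

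\paragraph*{Our Contributions.}
We give a simpler proof of \cite[Theorem~3]{MNSS}. The space bound below is new
and takes no extra work.

\begin{theorem}\label{thm:main}
On graphs with a vertex cover of size $k$, \textsc{Connected Flow} can be solved
deterministically in $\Os(k^{\Oh(k)})$ time and polynomial space.
\end{theorem}

A tree with fewer than $2k$ edges connects the cover vertices that a solution
visits. Once this tree is known, only a minimum cost flow problem remains. The
tree is a union of stars centered outside the cover, and the difficulty is that
each center could be almost any vertex of the graph. We show that a star with
$d$ edges can always be moved, at no extra cost, to one of $k^{\Oh(d)}$
candidate stars. The sizes $d$ sum to less than $2k$, so only $k^{\Oh(k)}$ trees
need to be tried. The only outside result we use is that \textsc{Min Cost Flow}
is solvable in polynomial time.

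Several ingredients come from earlier work. Decomposing the difference of two
flows and keeping only the cycles that a tree needs is due to Kowalik et
al.~\cite[Lemma~3.2]{KLNSW}, and was extended to \textsc{Connected Flow}
in~\cite[Lemma~2]{MNSS}. We derive what we need from the textbook cycle
decomposition. The small tree and the preprocessing of the cover are taken
from~\cite{MNSS}. Keeping the few cheapest vertices for each kind of local
change is the idea behind the kernels for \textsc{MVTSP} in~\cite{MNSS} and for
undirected TSP variants in~\cite{BCKSSV}. The new step is to move a whole star
together with only the $\Oh(d)$ units of change that it needs
(Lemma~\ref{lem:exchange}). This is what makes plain enumeration fast enough.

\paragraph*{Notation and Formal Problem Definitions.}
Numbers are given in binary, $0\in\N$, and $\Os(\cdot)$ hides factors polynomial
in the input size. An instance consists of a directed graph $G=(V,E)$, a set
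$D\subseteq V$, and functions $\Dem:D\to\N$, $\Dis:E\to\N$ and
$\Ca:E\to\N\cup\{\infty\}$. A \emph{flow} is a function $f:E\to\N$ with
$f\le\Ca$ such that inflow equals outflow at every vertex, and both equal
$\Dem(v)$ at every $v\in D$. For $g:E\to\Z$ we put
$\Dis(g)=\sum_{e}\Dis(e)g(e)$, and the \emph{support} of $g$ is the set of edges
on which it is nonzero. A flow \emph{visits} the endpoints of the edges in its
support. It is \emph{connected} if these edges, ignoring directions, form at
most one component.

\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textsc{Connected Flow}\\
\textbf{Input:} An instance $(G,D,\Dem,\Dis,\Ca)$.\\
\textbf{Task:} Return a cheapest connected flow, or report that there is none.
\end{minipage}}
\medskip

The \emph{split graph} $\widehat G$ has two vertices $v^-,v^+$ for each
$v\in V$. Each $(u,v)\in E$ becomes an edge $(u^+,v^-)$ with the same cost and
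with bounds $[0,\Ca(u,v)]$. Each $v\in V$ gives an edge $(v^-,v^+)$ of cost $0$,
with bounds $[\Dem(v),\Dem(v)]$ if $v\in D$ and $[0,\infty]$ otherwise. Flows in
$G$ correspond exactly to integer circulations in $\widehat G$ within these
bounds. A cheapest integer circulation with given integer lower and upper bounds
can be found, or shown not to exist, in polynomial time (see e.g.~\cite{AMO}).
By raising lower bounds to $1$, we can therefore compute in polynomial time a
cheapest flow that is positive on a given set of edges.

\paragraph*{Organization.}
Section~\ref{sec:cycles} recalls the cycle decomposition,
Section~\ref{sec:exchange} contains the exchange argument, and
Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. Section~\ref{sec:conc}
lists two open questions.

\section{Parameterization by vertex cover}

\subsection{Decomposing the difference of two flows}\label{sec:cycles}

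The following fact is standard. Given vectors $z^1,\dots,z^m$ and a set $I$ of
indices, we write $z^I=\sum_{i\in I}z^i$.

\begin{lemma}\label{lem:cycles}
For any two flows $r$ and $s$ we can write $s-r=z^1+\dots+z^m$ with
$z^i\in\{-1,0,1\}^E$ such that:
\begin{enumerate}
\item[(a)] every nonzero $z^i(e)$ has the sign of $s(e)-r(e)$,
\item[(b)] $r+z^I$ is a flow for every set $I$ of indices,
\item[(c)] the support of each $z^i$ has at most four edges at any vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
View $r$ and $s$ as circulations in $\widehat G$. Take $|s(e)-r(e)|$ copies of
each edge $e$ of $\widehat G$, reversed if $s(e)<r(e)$. In this multigraph every
vertex has equal in- and out-degree, so its edges can be partitioned into simple
directed cycles. Let $z^i$ be $1$ on the edges that the $i$-th cycle uses
forwards, $-1$ on those it uses reversed, and $0$ elsewhere. The $z^i$ sum to
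$s-r$ and satisfy~(a). Hence the circulation $r+z^I$ lies between $r$ and $s$ on
every edge of $\widehat G$, which gives~(b). A simple cycle has at most two
edges at each of $v^-$ and $v^+$, which gives~(c). \qed
\end{proof}

\subsection{Moving the stars of a tree}\label{sec:exchange}

In this subsection we assume that $V$ is partitioned into $X$ and $B$, with
$|X|=k\ge2$ and $E=(X\times B)\cup(B\times X)$. Section~\ref{sec:alg} reduces
the general problem to this case. A \emph{skeleton} is a set of fewer than $2k$
edges that, ignoring directions, connects all vertices of $X$.

\begin{lemma}\label{lem:skeleton}
A flow is connected and visits all of $X$ if and only if it is positive on some
skeleton.
\end{lemma}

\begin{proof}
The `if' part holds because every edge has an endpoint in $X$. Conversely, let
$T$ be a minimal subset of the support that connects $X$. Then $T$ is a tree,
and its $t$ vertices in $B$ have degree at least two. So $2t\le|T|=k+t-1$, which
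gives $t<k$ and $|T|<2k$. \qed
\end{proof}

To compare vertices of $B$, we give their edges common names. Let
$P=X\times\{\mathsf{in},\mathsf{out}\}$. At $b\in B$, the element
$(x,\mathsf{in})$ names the edge $(x,b)$, and $(x,\mathsf{out})$ names $(b,x)$.
For $g:E\to\Z$, let $g_b\in\Z^P$ list the values of $g$ at $b$. In particular,
$\Dis(g)=\sum_{b\in B}\Dis_b\cdot g_b$. A vector in $\Z^P$ is \emph{feasible at
$b$} if, placed on the edges at $b$, it is nonnegative, obeys the capacities,
has equal inflow and outflow, and meets the demand of $b$ if there is one.

The coordinates of $\sum_b g_b$ are the outflows and inflows of the vertices of
$X$. So if we alter a flow in such a way that $\sum_b g_b$ is unchanged and each
$g_b$ is feasible at $b$, we again get a flow.

For $b\in B$ and nonempty $S\subseteq P$, the \emph{star} $(b,S)$ is the set of
edges at $b$ named by $S$. Grouping the edges of a skeleton by their endpoint in
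$B$ partitions it into stars, which we call \emph{its} stars.

Fix a cheapest flow $r$, not necessarily connected.

\begin{definition}
A \emph{pattern} is a pair $(S,\delta)$ with $\emptyset\ne S\subseteq P$,
$\delta\in\Z^P$ and $\|\delta\|_1\le4|S|$. A vertex $b\in B$ \emph{fits} the
pattern if $r_b+\delta$ is feasible at $b$ and positive on $S$. The list
$L(S,\delta)$ consists of the $8k^2$ fitting vertices $b$ with the smallest
values of $\Dis_b\cdot\delta$, or of all fitting vertices if there are fewer.
Ties are broken by a fixed order on $B$. A star $(b,S)$ is \emph{listed} if
$b\in L(S,\delta)$ for some pattern $(S,\delta)$.
\end{definition}

\begin{lemma}\label{lem:exchange}
If a flow $s$ is positive on a skeleton, then some flow of cost at most
$\Dis(s)$ is positive on a skeleton all of whose stars are listed.
\end{lemma}

\begin{proof}
Let $s$ be positive on a skeleton $T$ that has an unlisted star $(b,S)$. We
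construct a flow of cost at most $\Dis(s)$ that is positive on a skeleton with
one unlisted star fewer. Repeating this proves the lemma.

\smallskip\noindent\emph{Discarding cycles.}
Apply Lemma~\ref{lem:cycles} to $r$ and $s$. For each $e\in T$ with $r(e)=0$ we
have $s(e)>0$, so we can choose an index $i(e)$ with $z^{i(e)}(e)=1$. For
$F\subseteq T$ let
\[
I(F)=\{\,i(e): e\in F,\ r(e)=0\,\}.
\]
The flow $r+z^{I(F)}$ is positive on every $e\in F$. Indeed, by~(a) its value is
at least $z^{i(e)}(e)=1$ if $r(e)=0$, and at least $\min\{r(e),s(e)\}>0$
otherwise.

Put $f=r+z^{I(T)}$. Each $z^i$ has nonnegative cost, because $r+z^i$ is a flow
and $r$ is a cheapest flow. Hence $\Dis(f)\le\Dis(s)$. Call $a\in B$ \emph{busy}
if $f_a\ne r_a$ or if $a$ is an endpoint of an edge of $T$. Every edge meets
$X$, so by~(c) the support of each $z^i$ has at most $4k$ edges. The number of
busy vertices is therefore at most
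\[
4k|T|+|T|\le(4k+1)(2k-1)<8k^2 .
\]

\smallskip\noindent\emph{Moving the star.}
Let $F$ be the star $(b,S)$, and put $J=I(F)$ and $\delta=(z^J)_b$. By~(c) we
have $\|\delta\|_1\le4|J|\le4|S|$, so $(S,\delta)$ is a pattern. The vertex $b$
fits it, since $r+z^J$ is a flow that is positive on $F$. But
$b\notin L(S,\delta)$, as the star is unlisted. So this list has $8k^2$ members,
one of them, say $b'$, is not busy, and
$\Dis_{b'}\cdot\delta\le\Dis_b\cdot\delta$. Define $f'$ by
\[
f'_b=f_b-\delta,\qquad f'_{b'}=f_{b'}+\delta,\qquad
f'_a=f_a\ \text{ for all other }a\in B .
\]
The vector $f'_b$ is feasible at $b$, because $f-z^J=r+z^{I(T)\setminus J}$ is a
flow. The vector $f'_{b'}=r_{b'}+\delta$ is feasible at $b'$ and positive on
$S$, because $b'$ fits the pattern. Also $\sum_a f'_a=\sum_a f_a$. Thus $f'$ is
a flow, and
\[
\Dis(f')=\Dis(f)-\Dis_b\cdot\delta+\Dis_{b'}\cdot\delta\le\Dis(f)\le\Dis(s).
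\]
Replace the star $(b,S)$ of $T$ by the listed star $(b',S)$. As $T$ has no edge
at $b'$, this merely renames $b$ to $b'$, so the result is a skeleton with one
unlisted star fewer. The flow $f'$ is positive on the new star, and it agrees
with $f$ on all the other stars, so it is positive on the whole skeleton. \qed
\end{proof}

\subsection{The algorithm}\label{sec:alg}

\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{On graphs with a vertex cover of size $k$, \textsc{Connected Flow} can be
solved deterministically in $\Os(k^{\Oh(k)})$ time and polynomial space.}

\begin{proof}
Find a minimum vertex cover $X_0$ in $\Os(2^k)$ time by branching on the
endpoints of uncovered edges. We run the procedure below for every
$X\subseteq X_0$ that contains all vertices of $X_0$ with positive demand. We
return the cheapest flow found in any run, or report that there is no solution
if none is found.

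\smallskip\noindent\emph{Preprocessing.}
Delete $X_0\setminus X$ and compute a cheapest flow. If there is no flow, end
the run. If $|X|\le1$, then every flow is connected, so we record this one and
end the run. Otherwise, subdivide each edge inside $X$, loops included, by a new
vertex without demand. Both halves keep the capacity, one keeps the cost, and
the other gets cost $0$. Let $B$ consist of all vertices outside $X$, and add
all missing edges between $X$ and $B$ with capacity and cost $0$. Subdividing
and adding these edges preserves flows, their costs and their connectivity. We
are now in the setting of Section~\ref{sec:exchange}, with $r$ the flow just
computed. From here on we write $k$ for $|X|$, which can only decrease $k$.

\smallskip\noindent\emph{Enumeration.}
Go through all sequences of triples $(S_j,\delta_j,\rho_j)$ in which
$(S_j,\delta_j)$ is a pattern, $1\le\rho_j\le8k^2$, and $\sum_j|S_j|<2k$. Let
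$b_j$ be the $\rho_j$-th vertex of $L(S_j,\delta_j)$, skipping the sequence if
some $b_j$ does not exist. If the union of the stars $(b_j,S_j)$ is a skeleton,
record a cheapest flow that is positive on it, provided there is one.

\smallskip\noindent\emph{Correctness.}
By Lemma~\ref{lem:skeleton}, every recorded flow is connected, so it gives a
solution of the original instance. Now let $s$ be an optimal solution, and
consider the run in which $X$ is the set of vertices of $X_0$ that $s$ visits.
If $|X|\le1$, this run records a flow of cost at most $\Dis(s)$. Otherwise, by
Lemmas~\ref{lem:skeleton} and~\ref{lem:exchange}, some flow of cost at most
$\Dis(s)$ is positive on a skeleton whose stars are all listed. The enumeration
reaches this skeleton, and so it records an optimal solution.

\smallskip\noindent\emph{Time and space.}
A triple with $|S|=d$ is described by $d$ elements of $P$, by $4d$ summands of
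$\delta$, each zero or a signed unit vector, and by $\rho$. The number of such
descriptions is
\[
(2k)^d\,(4k+1)^{4d}\cdot8k^2\le(5k)^{7d}.
\]
There are at most $4^k$ sequences of positive integers with sum less than $2k$.
A run therefore examines at most $4^k(5k)^{14k}$ sequences of descriptions. Each
takes polynomial time, since a list is computed by testing and sorting the
vertices of $B$. With at most $2^{|X_0|}$ runs, the time bound follows. We
generate the sequences one at a time, recompute lists when they are needed, and
keep only the best flow so far, so polynomial space suffices. \qed
\end{proof}

\section{Conclusion and Further Research}\label{sec:conc}

For graphs with a vertex cover of size $k$, \textsc{Connected Flow} reduces to
$k^{\Oh(k)}$ minimum cost flow computations. We have not optimized the constant
in the exponent, which is larger than the one obtained in~\cite{MNSS}.

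Our argument does not settle the two questions raised there. Is $\Os(2^{\Oh(k)})$
time possible? Listing trees cannot achieve this directly, since there are
already $k^{\Omega(k)}$ trees on $k$ labeled vertices. Is there a polynomial
kernel for \textsc{Connected Flow}? Each of our lists has at most $8k^2$
vertices, but large stars have exponentially many patterns, and we also guess
which cover vertices are visited.

\end{document}
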